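\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\vin}{|\mathrm{in}\rangle}
\newcommand{\vout}{\langle\mathrm{out}|}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\noindent{\LARGE\bf A short proof of the Kosmakov--Tarasov formula\\[4pt]
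for nested Bethe vectors\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We give a short self-contained proof of the formula of Kosmakov and Tarasov that expresses
off-shell nested Bethe vectors in evaluation modules over the Yangian $Y(\gl_n)$ through those
for $Y(\gl_m)$ and $Y(\gl_{n-m})$.

\section{Introduction}
This paper concerns an explicit formula for the off-shell nested Bethe vectors, or vector-valued
weight functions, of the Yangian $Y(\gl_n)$. These vectors come from the nested algebraic Bethe
ansatz \cite{KR}, and they enter the integral solutions of the quantized Knizhnik--Zamolodchikov
equations \cite{TV2}.

For evaluation modules, Tarasov and Varchenko \cite{TV1} found two recursions in the rank,
attached to the subalgebras $\gl_1\oplus\gl_{n-1}$ and $\gl_{n-1}\oplus\gl_1$. Kosmakov and
Tarasov found the recursion attached to $\gl_m\oplus\gl_{n-m}$, first for $n=4$, $m=2$ in
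\cite{KT1} and then in general in \cite[Theorem~5.5]{KT2}. Their result is Theorem~\ref{main}
below. The remark following it lists three misprints in the arXiv text of \cite{KT2} that we
have corrected.

The proof in \cite{KT2} computes the Bethe vector. It splits the vector into three factors and
evaluates two of them by lemmas that rest on the formulae of \cite{TV1}. It then rewrites the
answer by a symmetrization identity, which is proved in \cite{KT1} from exchange relations for
scalar weight functions. A related recursion, adding one variable at a time, was obtained by
Liashyk, Pakuliak and Ragoucy \cite{LPR1}. Their starting point is a pair of action formulae
derived by the method of projections of currents.

Our proof identifies the two sides without computing the Bethe vector. We write the right-hand
side as a shuffle product of three factors, the middle one being an exponential, and check two
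things. First, the raising operators of $\gl_m\oplus\gl_{n-m}$ act on both sides by the same rule.
Second, both sides have the same leading part. In a generic Verma module this forces equality.
The rule comes from Proposition~\ref{removal}. The same proposition, applied to a constant
triangular matrix in place of $T(u)$, shows that the leading part is the exponential.

In this way the coproduct formula, the formulae of \cite{TV1}, the exchange relations for scalar
weight functions and the symmetrization identity all become unnecessary. Beyond the definitions
we use only the Yang--Baxter equation, the Poincar\'e--Birkhoff--Witt theorem and the Casimir
element. As in \cite{KT2}, only the rational case is treated.

Several ingredients are known. Proposition~\ref{removal} is, up to normalization, the formula
for the action of zero modes in \cite[Lemma~4.2]{HLPRS}. It was obtained there by means of
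currents, and it is a part of the definition of Bethe vectors in \cite{LPR2}. We prove it
directly. The reordering of factors in Lemma~\ref{lead} is the one used for the splitting property
in \cite[Proposition~3.1]{KT2}. The shuffle product goes back to \cite{FO,E} and underlies
the coproduct formula \cite[Theorem~3.5]{TV1}. For the differential Knizhnik--Zamolodchikov
equations, similar products describe Poincar\'e--Birkhoff--Witt expansions \cite{RSV}.
Determining a vector in a Verma module by the action of raising operators is the usual
argument for Whittaker vectors, see for instance \cite{FJM}.

\section{Notations}
Put $f(u)=1+1/u$. If an argument of a scalar function such as $f$ involves collections of
variables, the product over all their members is meant. Empty products equal $1$.

Let $E_{ab}$ be the $n\times n$ matrix units, $P$ the flip of $\mathbb C^n\otimes\mathbb C^n$, and
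$R(u)=1+P/u$. Superscripts in parentheses indicate tensor factors. We consider matrices
$T(u)=\sum_{a,b}E_{ab}\otimes T^a_b(u)$, whose entries act on a space $V$, together with
a vector $v\in V$, such that
\begin{gather}
R^{(12)}(u-w)\,T^{(1)}(u)\,T^{(2)}(w)=T^{(2)}(w)\,T^{(1)}(u)\,R^{(12)}(u-w),\label{RTT}\\
T^a_b(u)v=0\quad\text{for }a>b,\qquad T^a_a(u)v=\lambda_a(u)v.\label{sing}
\end{gather}
Two cases will be needed. In the first, $V$ is a $\gl_n$-module, $v$ is a singular vector of
weight $\Lambda=(\Lambda_1,\dots,\Lambda_n)$, and $T(u)$ is the action of $Y(\gl_n)$ in the
evaluation module $V(x)$:
\begin{equation}\label{eval}
T^a_b(u)=\delta_{ab}+\frac{e_{ba}}{u-x}\,,\qquad \lambda_a(u)=\frac{u-x+\Lambda_a}{u-x}\,.
\end{equation}
Here $e_{ab}$ are the generators of $\gl_n$. In the second, $T(u)=g$ is a constant upper
unitriangular matrix over a commutative algebra $V$, $\,v=1$, and $\lambda_a=1$.

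Let $\bxi=(\xi_1,\dots,\xi_{n-1})\in\mathbb Z_{\geq0}^{n-1}$, \,$\bt^a=(t^a_1,\dots,t^a_{\xi_a})$,
and $\bt=(\bt^1,\dots,\bt^{n-1})$. The collections $\bt^0$, $\bt^n$ are empty. We call a pair
$k=(a,i)$ a \emph{line} of \emph{level} $\ell(k)=a$ and write $t_k=t^a_i$. Let $H$ be the tensor
product of copies of $\mathbb C^n$, one for each line. A standard basis vector of $H$ assigns to
each line a \emph{colour} in $\{1,\dots,n\}$. The row vector $\vout$ has colours $\ell(k)$, and the
column vector $\vin$ has colours $\ell(k)+1$. The matrix $E_{ab}$ acts on $H$ as
$\sum_kE_{ab}^{(k)}$, and this action commutes with all $R$-matrices. We abbreviate
$E_a=E_{a,a+1}$ and $e_a=e_{a,a+1}$.

For an ordering $\beta$ of the lines, let $T_\beta$ be the product of all $T^{(k)}(t_k)$ in this
order. If $\gamma$ is obtained from $\beta$ by replacing adjacent lines $j,k$ by $k,j$, put
$R(\beta,\gamma)=R^{(kj)}(t_k-t_j)$. For arbitrary $\beta,\gamma$, multiply these factors from
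left to right along a chain from $\beta$ to $\gamma$ in which no pair is transposed twice. By the
Yang--Baxter equation, the result $R(\beta,\gamma)$ does not depend on the chain. We have
\[
T_\beta\,R(\beta,\gamma)=R(\beta,\gamma)\,T_\gamma\,,\qquad
R(\beta,\delta)=R(\beta,\gamma)\,R(\gamma,\delta)\,,
\]
the first by \eqref{RTT}, and the second whenever no pair is transposed in both steps.

Let $\alpha$ list the levels in the order $1,\dots,n-1$ and $\omega$ in the order $n-1,\dots,1$.
In both, the lines $(a,i)$ of one level go by increasing $i$. The Bethe vector of \cite{TV1,KT2}
is $\BB_{\bxi}(\bt)v$, where
\[
\BB_{\bxi}(\bt)=\vout\,\TT\,\vin\,,\qquad \TT=T_\alpha\,R(\alpha,\omega)\,.
\]
We often omit the subscript $\bxi$. If $\beta$ orders each level as $\alpha$ does, then
\begin{equation}\label{reorder}
\TT=R(\alpha,\beta)\,T_\beta\,R(\beta,\omega)\,.
\end{equation}

\section{Removal property}
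In this section $T(u)$ and $v$ are subject only to \eqref{RTT} and \eqref{sing}. The first lemma
is standard, see \cite[Section~2]{TV1}.

\begin{lemm}\label{sym}
Let $\alpha',\omega'$ be obtained from $\alpha,\omega$ by the same permutation of lines within
levels, and let $\TT'=T_{\alpha'}R(\alpha',\omega')$. Then
\[
\TT\,R(\alpha,\alpha')=R(\alpha,\alpha')\,\TT',\qquad
R(\alpha',\alpha)\,\TT=\TT'\,R(\alpha',\alpha)\,,
\]
and $\BB(\bt)$ is symmetric in the variables of each level.
\end{lemm}
\begin{proof}
Since $R(\alpha,\alpha')=R(\omega,\omega')$, both sides of the first relation equal
$T_\alpha R(\alpha,\omega')$. The second relation is the first with the roles exchanged.
The operator $R(\alpha,\alpha')$ multiplies $\vin$ and $\vout$ by the same nonzero scalar.
Hence $\vout\TT\vin=\vout\TT'\vin$, and the latter is $\BB$ with permuted variables.
\end{proof}

For a line $k$ of level $a$, put $|k\rangle=E_a^{(k)}\vin$ and $\langle k|=\vout E_a^{(k)}$.
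Thus $k$ has colour $a$ in $|k\rangle$ and colour $a+1$ in $\langle k|$.

\begin{lemm}\label{last}
If $k$ is the last line of level $a$, then
\begin{align*}
\vout\,\TT\,|k\rangle\,v&=\lambda_a(t_k)\,f(t_k-\bt^{a-1})\,\BB(\bt\setminus t_k)\,v\,,\\
\langle k|\,\TT\,\vin\,v&=\lambda_{a+1}(t_k)\,f(\bt^{a+1}-t_k)\,\BB(\bt\setminus t_k)\,v\,.
\end{align*}
\end{lemm}
\begin{proof}
Move $k$ to the end of $\alpha$, reverse the order of the levels of the other lines, and bring
$k$ back to its place in $\omega$. By \eqref{reorder},
\[
\TT=R_+\,\TT^\circ\,T^{(k)}(t_k)\,R_-\,,
\]
where $\TT^\circ$ is $\TT$ with the line $k$ omitted. The operator $R_+$ is the product of
$R^{(jk)}(t_j-t_k)$ over $\ell(j)>a$, and $R_-$ is the product of $R^{(kj)}(t_k-t_j)$ over
$\ell(j)<a$. In both products the levels increase from left to right.

In each of the two formulae, $k$ has the same colour $c\in\{a,a+1\}$ in the row and in the column.
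When $R_-$ is applied to the column, $k$ meets lines whose colours are at most $c$ and weakly
decrease. So once $k$ takes a colour less than $c$, it never regains $c$. Therefore $R_-$
multiplies the column by $\prod f(t_k-t_j)$, taken over the lines $j$ of colour $c$ that $k$ meets,
and adds terms in which $k$ has colour less than $c$. In the same way, $R_+$ multiplies the row by
$\prod f(t_j-t_k)$, taken over the lines $j$ of colour $c$ that $k$ meets, and adds terms in which
$k$ has colour greater than $c$.

By \eqref{sing}, the added terms contribute nothing, and $T^{(k)}(t_k)$ gives $\lambda_c(t_k)$.
The lines of colour $c$ met by $k$ are those of level $a-1$ if $c=a$, and those of level $a+1$
if $c=a+1$.
\end{proof}

\begin{prop}\label{removal}
For $a=1,\dots,n-1$, with $k$ running over the lines of level $a$,
\begin{align}
\vout\,\TT E_a\,\vin\,v&=\sum_k\lambda_a(t_k)\,f(t_k-\bt^{a-1})\,
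f\bigl((\bt^a\setminus t_k)-t_k\bigr)\,\BB(\bt\setminus t_k)\,v\,,\label{right}\\
\vout\,E_a\TT\,\vin\,v&=\sum_k\lambda_{a+1}(t_k)\,f(\bt^{a+1}-t_k)\,
f\bigl(t_k-(\bt^a\setminus t_k)\bigr)\,\BB(\bt\setminus t_k)\,v\,.\label{left}
\end{align}
\end{prop}
\begin{proof}
Number the lines of level $a$ by $1,\dots,p$. Let $\alpha_k$, $\TT_k$ be the $\alpha'$, $\TT'$ of
Lemma~\ref{sym} for the permutation moving $k$ to the end of its level. Put
$\rho_k=R(\alpha,\alpha_k)=R^{(k+1,k)}(t_{k+1}-t_k)\cdots R^{(p,k)}(t_p-t_k)$. Applying the factors
one at a time, we get
\[
\rho_k|k\rangle=|k\rangle+\sum_{i>k}\frac1{t_i-t_k}\prod_{k<h<i}f(t_h-t_k)\;|i\rangle\,.
\]
It follows that
\begin{equation}\label{magnon}
\sum_k\,\prod_{h<k}f(t_h-t_k)\;\rho_k|k\rangle=\sum_i|i\rangle=E_a\vin\,.
\end{equation}
Indeed, the coefficient of $|i\rangle$ on the left is
\[
\prod_{h<i}f(t_h-t_i)+\sum_{k<i}\frac1{t_i-t_k}\prod_{h<i,\;h\neq k}f(t_h-t_k)\,.
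\]
This equals $1$ by the partial fraction expansion of $\prod_{h<i}f(t_h-u)$, evaluated at $u=t_i$.
By Lemma~\ref{sym}, \,$\vout\TT\rho_k=\vout\rho_k\TT_k=\prod_{h>k}f(t_h-t_k)\,\vout\TT_k$.
Now \eqref{right} follows from \eqref{magnon} and Lemma~\ref{last} for $\TT_k$.

The operator $\rho'_k=R(\alpha_k,\alpha)$ is the transpose of $\rho_k$ with all variables negated.
So the same calculation gives $\vout E_a=\sum_k\prod_{h<k}f(t_k-t_h)\,\langle k|\rho'_k$. Since
$\rho'_k\TT\vin=\prod_{h>k}f(t_k-t_h)\,\TT_k\vin$, Lemma~\ref{last} yields \eqref{left}.
\end{proof}

\section{Shuffle product}
Let $\mathcal S$ be the space of formal sums $F=\sum_{\bxi}F_{\bxi}$, where the component
$F_{\bxi}(\bt)$ of degree $\bxi$ is a rational function symmetric in the variables of each level.
Define
\[
(F*G)(\bt)=\sum_{\bt=\bs\sqcup\br}F(\bs)\,G(\br)\,Z(\bs,\br)\,,\qquad
Z(\bs,\br)=\prod_{a=1}^{n-1}f(\bs^{a+1}-\br^a)\,f(\br^a-\bs^a)\,,
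\]
where the sum is over all ways to divide the variables into two collections. The product is
associative because $Z$ is multiplicative in each argument. Its unit is the function $1$ of no
variables. We use the same product for functions with operator or vector values.

Write $[h]_a$ for a function $h$ of a single variable of level $a$, and put
\[
\BB=\sum_{\bxi}\BB_{\bxi}\,,\qquad y_a=[\lambda_a]_a\,,\qquad \tilde y_a=[\lambda_{a+1}]_a\,.
\]
The right-hand sides of \eqref{right} and \eqref{left} are the components of $y_a*\BB v$ and
$\BB v*\tilde y_a$, respectively. In case \eqref{eval}, $\TT$ commutes with $E_{ab}+e_{ab}$.
Hence $\BB_{\bxi}$ lowers weights by the sum of simple roots with multiplicities $\xi_a$.
Moreover, $e_a\TT v=(\TT E_a-E_a\TT)v$, so that
\begin{equation}\label{rule}
e_a\,\BB v=y_a*\BB v-\BB v*\tilde y_a\,.
\end{equation}

Next we take $T(u)$ constant. Let $\mathfrak n_+$ be the span of $E_{ab}$, $a<b$. For
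$X\in U(\mathfrak n_+)$, put $\chi(X)_{\bxi}=\vout\,X\,R(\alpha,\omega)\,\vin$.

\begin{lemm}\label{chi}
The map $\chi$ is an antihomomorphism of algebras $U(\mathfrak n_+)\to\mathcal S$. The element
$\chi(E_{ab})$ is the following function of variables $s^a,\dots,s^{b-1}$, one on each of the
levels $a,\dots,b-1$:
\[
w_{ab}=\prod_{l=a}^{b-2}\frac1{s^{l+1}-s^l}\,.
\]
\end{lemm}
\begin{proof}
Let $X=E_{a_1}\cdots E_{a_p}$ and $g=(1+\varepsilon_1E_{a_1})\cdots(1+\varepsilon_pE_{a_p})$.
For $T(u)=g$, the coefficient of $\varepsilon_1\cdots\varepsilon_p$ in $T_\alpha$ is $X$, so the
same coefficient in $\BB$ is $\chi(X)$. Thus $\chi(X)\in\mathcal S$, and \eqref{right} gives
$\chi(XE_a)=[1]_a*\chi(X)$. Also $\chi(1)=1$, because $R$-matrices only permute colours. Hence
$\chi(X)=[1]_{a_p}*\dots*[1]_{a_1}$, which proves the first claim.

For $b>a+1$ we have $E_{ab}=[E_a,E_{a+1,b}]$. By induction on $b-a$,
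\[
\chi(E_{ab})=w_{a+1,b}*[1]_a-[1]_a*w_{a+1,b}=\bigl(f(s^{a+1}-s^a)-1\bigr)\,w_{a+1,b}=w_{ab}\,.
\qedhere
\]
\end{proof}

\section{Main theorem}
From now on $T(u)$ is given by \eqref{eval}, and $m$ is fixed, $1\leq m<n$. We write the formula
first as a shuffle product and then in coordinates.

Let $\BB'$ be the sum of the components of $\BB$ involving only levels less than $m$, and $\BB''$
the sum of those involving only levels greater than $m$. Only the colours $1,\dots,m$ occur in
$\BB'$, and only the colours $m+1,\dots,n$ occur in $\BB''$. So the components of $\BB'$ and
$\BB''$ are the elements $\phi_m(\BB^{\langle m\rangle})$ and
$\psi_{n-m}(\BB^{\langle n-m\rangle})$ of \cite{KT2}, built from the two diagonal blocks of $T(u)$.
They take values in the commuting subalgebras $U(\gl_m)$ and $U(\gl_{n-m})$. Put
\[
\mu_l(u)=\lambda_{l+1}(u)\ \ \text{for }l<m,\qquad \mu_m(u)=\frac1{u-x}\,,\qquad
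\mu_l(u)=\lambda_l(u)\ \ \text{for }l>m.
\]
Multiplication by $\mu(\bt)=\prod_l\mu_l(\bt^l)$ is an algebra endomorphism of $\mathcal S$.
Hence $\kappa(X)=\mu\,\chi(X)$ is again an antihomomorphism.

The elements $e_{ba}$ with $a\leq m<b$ commute with each other, and so do the $E_{ab}$. For a
collection $\bq=(q_{ba})_{a\leq m<b}$ of nonnegative integers, put
\[
e^{(\bq)}=\prod_{a\leq m<b}\frac{e_{ba}^{q_{ba}}}{q_{ba}!}\,,\qquad
E^{\bq}=\prod_{a\leq m<b}E_{ab}^{q_{ba}}\,,\qquad G_{\bq}=\kappa(E^{\bq})\,,
\]
and define
\begin{equation}\label{F}
\mathbb F=\sum_{\bq}e^{(\bq)}\,(\BB'*G_{\bq}*\BB'')\,v\,.
\end{equation}

To expand \eqref{F}, fix $\bxi$ and let $M=\xi_m$. Let $\bI=(I_{m+1},\dots,I_n)$ and
$\bJ=(J_1,\dots,J_m)$ be partitions of $\{1,\dots,M\}$, and put $I^l=I_{l+1}\cup\dots\cup I_n$,
\,$J^l=J_1\cup\dots\cup J_l$. In the next two formulae, the variables of level $l$ are labelled,
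in their given order, by the elements of $I^l$, respectively $J^l$, taken in increasing order:
\begin{align*}
U_{\bI}(\boldsymbol u;\boldsymbol u^m)&=\prod_{l=m+1}^{n-1}\,\prod_{i\in I^l}\biggl(
\frac1{u^l_i-u^{l-1}_i}\prod_{j\in I^{l-1},\,j>i}f(u^l_i-u^{l-1}_j)
\prod_{j\in I^l,\,j>i}f(u^l_j-u^l_i)\biggr),\\
\widetilde U_{\bJ}(\boldsymbol u;\boldsymbol u^m)&=\prod_{l=1}^{m-1}\,\prod_{i\in J^l}\biggl(
\frac1{u^{l+1}_i-u^l_i}\prod_{j\in J^{l+1},\,j>i}f(u^{l+1}_j-u^l_i)
\prod_{j\in J^l,\,j>i}f(u^l_i-u^l_j)\biggr).
\end{align*}
Put $\Phi(\bt^m)=\prod_{i<j}f(t^m_j-t^m_i)$, \,$\check\bt{}^m=(t^m_M,\dots,t^m_1)$,
\,$\sigma_0(i)=M+1-i$, and $\check\bI=\sigma_0(\bI)$.

Let $\mathcal Q_{m,n}$ be the set of all $\bq$ such that $\sum q_{ba}=M$ and
\[
\zeta_l:=\sum_{a\leq l,\;b>m}q_{ba}\leq\xi_l\ \ \text{for }l<m,\qquad
\eta_l:=\sum_{a\leq m,\;b>l}q_{ba}\leq\xi_l\ \ \text{for }l>m.
\]
Let $\bq\in\mathcal Q_{m,n}$. On each level $l<m$, put the last $\zeta_l$ variables of $\bt$ into
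$\dot\bs$ and the others into $\bt'$. On each level $l>m$, put the first $\eta_l$ variables into
$\ddot\bs$ and the others into $\bt''$. Define
\[
\widetilde L=Z(\bt',\dot\bs)\prod_{l<m}\lambda_{l+1}(\dot\bs^l)\;\BB'(\bt')\,,\qquad
L=Z(\ddot\bs,\bt'')\prod_{l>m}\lambda_l(\ddot\bs^l)\;\BB''(\bt'')\,.
\]
Choose any $\bI,\bJ$ with $|I_b\cap J_a|=q_{ba}$ for all $a\leq m<b$, and set
\[
\mathcal W_{\bq}(\bt)=\prod_{i=1}^M\frac1{t^m_i-x}\,\prod_{l<m}\frac1{(\xi_l-\zeta_l)!}\,
\prod_{l>m}\frac1{(\xi_l-\eta_l)!}\;
\Sym\Bigl[L\,\widetilde L\;\widetilde U_{\bJ}(\dot\bs;\check\bt{}^m)\,
U_{\check\bI}(\ddot\bs;\bt^m)\,\Phi(\bt^m)\Bigr].
\]
Here $\Sym$ is the sum over all permutations of the variables $\bt$ within levels.

\begin{lemm}\label{expand}
The component of degree $\bxi$ of $\,\BB'*G_{\bq}*\BB''$ equals $\mathcal W_{\bq}(\bt)$ if
$\bq\in\mathcal Q_{m,n}$, for every choice of $\bI,\bJ$. It is zero otherwise.
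\end{lemm}
\begin{proof}
The second claim follows by counting variables. For the first, define $a_i,b_i$ by
$\sigma_0(i)\in I_{b_i}\cap J_{a_i}$. Each pair $(a,b)$ occurs $q_{ba}$ times. Since the $E_{ab}$
commute, Lemma~\ref{chi} gives
\[
G_{\bq}=\mu\cdot(w_{a_1b_1}*\dots*w_{a_Mb_M})\,.
\]
Assign to the $i$-th factor the variables $\bs_i=(s^l_i)_{a_i\leq l<b_i}$ as follows. For $l\geq m$,
$s^l_i$ is the variable of level $l$ labelled $i$ in $U_{\check\bI}(\ddot\bs;\bt^m)$. For $l\leq m$,
it is the variable of level $l$ labelled $\sigma_0(i)$ in
$\widetilde U_{\bJ}(\dot\bs;\check\bt{}^m)$. Both rules give $s^m_i=t^m_i$. Collecting the factors
by levels, we find
\[
\prod_iw_{a_ib_i}(\bs_i)\,\prod_{i<j}Z(\bs_i,\bs_j)=
\widetilde U_{\bJ}(\dot\bs;\check\bt{}^m)\,\Phi(\bt^m)\,U_{\check\bI}(\ddot\bs;\bt^m)\,.
\]
Give $\bt'$ to $\BB'$ and $\bt''$ to $\BB''$. The remaining factors of this term of the shuffle
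product are $\BB'(\bt')\,\BB''(\bt'')\,Z(\bt',\dot\bs)\,Z(\ddot\bs,\bt'')\prod_i\mu(\bs_i)
=L\widetilde L/\prod_i(t^m_i-x)$. All terms arise from this one by permutations within levels,
each of them $\prod(\xi_l-\zeta_l)!\,\prod(\xi_l-\eta_l)!$ times.
\end{proof}

\begin{thrm}[Kosmakov and Tarasov]\label{main}
Let $V$ be a $\gl_n$-module and $v\in V$ a singular vector of weight $\Lambda$. For all $\bxi$ and
all $1\leq m<n$, in the evaluation module $V(x)$ one has
\[
\BB_{\bxi}(\bt)\,v=\sum_{\bq\in\mathcal Q_{m,n}}\;\prod_{b=m+1}^n\,\prod_{a=1}^m
\frac{e_{ba}^{q_{ba}}}{q_{ba}!}\;\mathcal W_{\bq}(\bt)\,v\,,
\]
with an arbitrary choice of $\bI,\bJ$ for each $\bq$.
\end{thrm}
By Lemma~\ref{expand}, the theorem says that $\BB v=\mathbb F$. We prove this in
Section~\ref{proof}.

\begin{remark}
The arXiv text of \cite{KT2} differs from the above in three places.
\begin{enumerate}
\item[(i)] In $\widetilde L$, the letter $\eta$ is printed for $\zeta$.
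\item[(ii)] The factors of $Z$ joining two variables of the same level are missing from $L$ and
$\widetilde L$.
\item[(iii)] The factors $f(u^l_i-u^l_j)$ of $\widetilde U_{\bJ}$ are taken over $l=2,\dots,m$
instead of $l=1,\dots,m-1$.
\end{enumerate}
These have to be corrected. For (ii), take $n=3$, $m=1$, $x=0$, $\bt=(z;t_1,t_2)$. By the
definition of $\BB$, the coefficient of $e_{31}e_{32}v$ in $zt_1t_2\,\BB(\bt)v$ is
$\sum_{i\neq j}f(t_j-t_i)\,(t_i+\Lambda_2)/(t_i-z)$, and the factor $f$ cannot be dropped.
For (iii), take $n=3$, $m=2$, $\bxi=(0,2)$. The printed range gives $\Sym\Phi^2$ in place of
$\Sym\Phi=2$. With the corrections, the cases $m=n-1$ and $m=1$ are Theorems~3.1 and~3.3 of
\cite{TV1}, as is stated in \cite{KT2}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}
The submodule generated by $v$ is a quotient of a Verma module, so we may assume that $V$ is the
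Verma module with highest weight vector $v$. Let $\mathfrak l=\gl_m\oplus\gl_{n-m}$, and let
$\mathcal A$ be the polynomial algebra in the $e_{ba}$, $a\leq m<b$. By the
Poincar\'e--Birkhoff--Witt theorem, $V=\mathcal A\otimes V_0$, where $V_0=U(\mathfrak l)v$.
Let $V_{0,d}\subset V_0$ be spanned by the weight vectors lying $d$ simple roots below $\Lambda$,
and put
\[
K=\bigoplus_{d>0}\mathcal A\otimes V_{0,d}\,.
\]
The leading part mentioned in the Introduction is the class modulo $K$. We need three lemmas.

\begin{lemm}\label{unique}
Let $\Lambda$ lie outside a certain countable union of hyperplanes. If $w\in K$ and $e_cw=0$ for
all $c\neq m$, then $w=0$.
\end{lemm}
\begin{proof}
The Casimir element of $\mathfrak l$ is a scalar on $V_0$. So an $\mathfrak l$-singular vector in
$V_0$ of weight $\Lambda-\nu$, $\nu\neq0$, can exist only if $2(\Lambda+\rho,\nu)=(\nu,\nu)$, where
$\rho$ is the half-sum of positive roots of $\mathfrak l$. Exclude these hyperplanes.

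For $c\neq m$, the element $e_c$ acts on $\mathcal A\otimes V_0$ as
$\operatorname{ad}e_c\otimes1+1\otimes e_c$. Suppose $w\neq0$, and let
$w_d\in\mathcal A\otimes V_{0,d}$ be its nonzero component with the least $d$. The component of
$e_cw$ in $\mathcal A\otimes V_{0,d-1}$ is $(1\otimes e_c)w_d$, so this vector vanishes for all
$c\neq m$. Then $V_{0,d}$ contains a nonzero singular vector, which is impossible since $d>0$.
\end{proof}

\begin{lemm}\label{raise}
For $c\neq m$, one has $\,e_c\,\mathbb F=y_c*\mathbb F-\mathbb F*\tilde y_c$.
\end{lemm}
\begin{proof}
The element $\Omega=\sum_{a\leq m<b}e_{ba}\otimes E_{ab}$ commutes with
$e_c\otimes1+1\otimes E_c$. Hence so does $\exp\Omega=\sum_{\bq}e^{(\bq)}\otimes E^{\bq}$.
Applying the antihomomorphism $\kappa$ in the second factor, we obtain
\begin{equation}\label{inv}
\sum_{\bq}\,[e_c,e^{(\bq)}]\otimes G_{\bq}=
\sum_{\bq}e^{(\bq)}\otimes\bigl(\kappa(E_c)*G_{\bq}-G_{\bq}*\kappa(E_c)\bigr).
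\end{equation}
In the rest of the proof we omit the sign $*$.

Let $c<m$. Then $\kappa(E_c)=\tilde y_c$, and $e_c$ commutes with the values of $\BB''$. The
components of \eqref{rule} involving only levels less than $m$ say that
$e_c\BB'v=(y_c\BB'-\BB'\tilde y_c)v$. Since the values of $\BB'$ and $\BB''$ commute, this and
\eqref{inv} give
\[
e_c\mathbb F=\sum_{\bq}e^{(\bq)}\Bigl(\BB'(\tilde y_cG_{\bq}-G_{\bq}\tilde y_c)\BB''
+(y_c\BB'-\BB'\tilde y_c)\,G_{\bq}\BB''\Bigr)v\,.
\]
Two terms cancel. Also $\tilde y_c\BB''=\BB''\tilde y_c$, because the levels involved differ by at
least two. What remains is $y_c\mathbb F-\mathbb F\tilde y_c$.

Let $c>m$. Then $\kappa(E_c)=y_c$, and in the same way
\[
e_c\mathbb F=\sum_{\bq}e^{(\bq)}\Bigl(\BB'(y_cG_{\bq}-G_{\bq}y_c)\BB''
+\BB'G_{\bq}\,(y_c\BB''-\BB''\tilde y_c)\Bigr)v\,.
\]
Again two terms cancel, and $\BB'y_c=y_c\BB'$.
\end{proof}

\begin{lemm}\label{lead}
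One has $\,\BB v\equiv\mathbb F\pmod K$.
\end{lemm}
\begin{proof}
The components of $\BB'$ and $\BB''$ of nonzero degree lie in $U(\mathfrak l)$ and lower weights.
So $\mathbb F\equiv\sum_{\bq}e^{(\bq)}G_{\bq}\,v$. Consider the constant matrix
$g=1+\sum_{a\leq m<b}E_{ab}\otimes e_{ba}$ over $\mathcal A$, and let $\BB^g$ be $\BB$ for
$T(u)=g$. The product of all $g^{(k)}$ is $\exp\Omega$ acting on $H$, and therefore
$\BB^g=\sum_{\bq}e^{(\bq)}\chi(E^{\bq})$. Thus we have to show that
\begin{equation}\label{goal}
\BB(\bt)\,v\equiv\mu(\bt)\,\BB^g(\bt)\,v\pmod K\,.
\end{equation}

Call a line \emph{lower} if its level is less than $m$, and \emph{upper} if its level is greater
than $m$. Let $\beta$ and $\gamma$ list the levels as follows:
\[
\beta:\ \ m,\ m-1,\dots,1,\ m+1,\dots,n-1\,;\qquad
\gamma:\ \ m,\ m+1,\dots,n-1,\ m-1,\dots,1\,.
\]
Summing over colourings $\br$, $\bc$ of the lines, we get from \eqref{reorder} that
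\begin{equation}\label{sum}
\BB(\bt)\,v=\sum_{\br,\bc}\,\vout R(\alpha,\beta)|\br\rangle\;
\langle\bc|R(\beta,\gamma)R(\gamma,\omega)\vin\;\prod_kT^{r_k}_{c_k}(t_k)\,v\,,
\end{equation}
with the product taken in the order $\beta$. We determine which terms can be nonzero. The operator
$R(\alpha,\beta)$ does not touch upper lines. So $r_k=\ell(k)$ for upper $k$, and $r_k\leq m$ for
all other $k$. We shall use the following fact twice.
\begin{itemize}
\item[$(\star)$] If $r>p\geq c$, then $T^r_c(u)$ annihilates every vector obtained from $v$ by
entries $T^i_j$ with $i,j\leq p$ or $i,j>p$.
\end{itemize}
It holds because $T^r_c(u)$ raises the eigenvalue of $e_{11}+\dots+e_{pp}$ by one, the other
entries preserve it, and this eigenvalue is maximal on $v$.

\emph{Step 1: $c_k\geq r_k$ for upper $k$.} Otherwise, apply $(\star)$ with $p=\ell(k)-1$ to the
rightmost upper line $k$ with $c_k<r_k$. In particular, $c_k>m$ for upper $k$.

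\emph{Step 2: $R(\beta,\gamma)$ may be replaced by $1$.} The operator $R(\gamma,\omega)$ does not
touch lower lines. So in $R(\gamma,\omega)\vin$ a lower line $k$ has colour $\ell(k)+1\leq m$, and
all other lines have colours greater than $m$. The operator $R(\beta,\gamma)$ is a product of rows,
one for each upper line, and in its row that line meets every lower line once. Expand each
$R$-matrix into the identity and the flip. If some flip is chosen, consider the first row to act
that contains one. It leaves its upper line with a colour at most $m$, and later rows do not touch
this line. This contradicts Step~1. Hence $c_k=\ell(k)+1$ for lower $k$, and $c_k>m$ for
$\ell(k)=m$.

\emph{Step 3: $r_k\leq c_k$ for lower $k$.} Otherwise, apply $(\star)$ with $p=\ell(k)+1$ to the
rightmost lower line $k$ with $r_k>c_k$. Here $p<r_k\leq m$, so the upper factors have both indices
greater than $p$.

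In a remaining term, the factors of level $m$ stand on the left and equal $e_{c_kr_k}/(t_k-x)$,
where $e_{c_kr_k}\in\mathcal A$. Every other factor lies in $U(\mathfrak l)$ and either is diagonal
or lowers weights. If one of them lowers weights, the term is in $K$. If all of them are diagonal,
then
\[
\prod_kT^{r_k}_{c_k}(t_k)\,v=\mu(\bt)\prod_{\ell(k)=m}e_{c_kr_k}\,v\,.
\]

Now write \eqref{sum} for $g$ in place of $T(u)$. We have $g^r_c=\delta_{rc}$ if $r>m$ or $c\leq m$.
So $c_k=r_k$ for upper $k$, Step~2 applies unchanged, and then $r_k=c_k$ for lower $k$. Thus
$\BB^g(\bt)$ is the sum over the same diagonal terms, with the same scalar coefficients, of
$\prod_{\ell(k)=m}e_{c_kr_k}$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In a Poincar\'e--Birkhoff--Witt basis of $V$, the coordinates of each component of
$D=\BB v-\mathbb F$ are polynomials in $\Lambda$. So it is enough to prove $D=0$ for $\Lambda$ as
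in Lemma~\ref{unique}. We use induction on $\xi_1+\dots+\xi_{n-1}$. By \eqref{rule} and
Lemma~\ref{raise},
\[
e_cD=y_c*D-D*\tilde y_c\,,\qquad c\neq m\,.
\]
The component of degree $\bxi$ of the right-hand side involves only components of $D$ with fewer
variables, and these vanish by induction. Hence $e_cD_{\bxi}=0$ for all $c\neq m$. By
Lemma~\ref{lead}, $D_{\bxi}$ takes values in $K$, and by Lemma~\ref{unique}, $D_{\bxi}=0$.
\end{proof}

\end{document}
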